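\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Ceo}{C_{\rm eo}}
\newcommand{\CLM}{C_{\rm LM}}
\newcommand{\ILM}{I_{\rm LM}}
\DeclareMathOperator{\E}{E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Erasures-Only Capacity via Boltzmann Distributions: A Counterexample to the Csisz\'ar--Narayan Factorization Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An erasures-only decoder announces a codeword only when no other codeword could have produced the channel output. Csisz\'ar and Narayan showed in 1995 that this decoder reaches the Shannon capacity if the positive transition probabilities factor as $A(x)B(y)$ on a capacity-achieving set of inputs. They conjectured that it does so in no other case. We disprove the conjecture.

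Our tool is superposition coding, analyzed through an energy function made of a conditional empirical entropy and a distortion, which resembles the one used by Jalali and Weissman for lossy compression. A channel law that is reproduced by the heat-bath update of this energy loses no rate under erasures-only decoding. The factorizing channels are the solutions at infinite temperature, and cooling yields new ones. In particular, consider the channel on $\mathbb{Z}_4$ that keeps its input with probability $a$ and otherwise adds $\pm1$. We determine its erasures-only capacity for all $1/3\leq a<1$. It is a counterexample for every $1/3<a<1/2$.

The same energy applies to any additive decoding metric. With three or more outputs, we show that for almost every channel and metric the mismatch capacity is either zero or strictly larger than the LM rate, the standard random-coding bound. This includes binary-input channels.
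\end{abstract}

\section{introduction}\label{sec:intro}

Suppose that a codeword $x^n$ is sent over a discrete memoryless channel $W$ with finite alphabets $\Xc$ and $\Yc$, and that $y^n$ is received. A decoder that must never announce a wrong message can decide only when exactly one codeword satisfies $W^n(y^n|x^n)>0$. In every other case it has to declare an erasure. The supremum of the rates at which the erasure probability can be made to vanish is the \emph{erasures-only} (or zero-undetected-error) capacity $\Ceo(W)$ \cite{Forney,CN}. It is at most the Shannon capacity
\begin{equation}
C(W)=\max_P I(P,W),
\end{equation}
and no single-letter formula for it is known in general.

A basic question is when the ban on undetected errors costs nothing. Say that $W$ \emph{factorizes} on $\Sc\subseteq\Xc$ if there are positive functions $A$ and $B$ such that
\begin{equation}\label{eq:factor}
W(y|x)=A(x)B(y)\quad\text{whenever $x\in\Sc$ and $W(y|x)>0$}.
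\end{equation}
Call $\Sc$ \emph{capacity-achieving} if restricting the inputs to $\Sc$ does not lower $C(W)$. Csisz\'ar and Narayan \cite{CN} proved that $\Ceo(W)=C(W)$ if $W$ factorizes on a capacity-achieving set, and they conjectured that this condition is also necessary; see also \cite{BLS}. We call this the \emph{factorization conjecture}, to distinguish it from the product-space conjecture of the same paper.

The conjecture has a simple rationale. Under \eqref{eq:factor}, all codewords of a given composition that are compatible with $y^n$ have the same likelihood, so the likelihoods say nothing beyond compatibility. Without \eqref{eq:factor} they say more, and one expects a decoder that ignores them to lose rate. However, a code can be built so that the transmitted word is the best one under two different likelihoods at once. It is then enough that a product of powers of the two be constant over the compatible codewords.

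In this paper we obtain channels of this kind with superposition codes. Our analysis has a formal parallel in lossy source coding. Jalali and Weissman \cite{JW} fix a slope and give each sequence an energy that combines its distortion with its conditional empirical entropy given a context. They then work with the associated Boltzmann distribution, whose single-site (heat-bath) conditionals are explicit functions of the context counts. We assign a similar energy to channel outputs. The distortion is the decoding metric, and the context is the cloud center of a superposition code. The partition function of this energy gives an achievable rate. Asking that the heat-bath update reproduce the channel law leads to the equation
\begin{equation}\label{eq:hb-intro}
W(y|x)=A(x)B(y)\,W_U(y|u)^{-\beta},
\end{equation}
where $W_U$ is the law of the output given the context and $\beta\geq0$ is an inverse temperature. For $\beta=0$ this is \eqref{eq:factor}. We show that for every $\beta$ it guarantees that $I(P,W)$ is achievable with erasures-only decoding.

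Our counterexample is the channel $W_a$ on $\Xc=\Yc=\mathbb{Z}_4$ with transition matrix
\begin{equation}\label{eq:Wa}
W_a=\begin{pmatrix} a&b&0&b\\ b&a&b&0\\ 0&b&a&b\\ b&0&b&a\end{pmatrix},\qquad b=\frac{1-a}{2}.
\end{equation}
As $\beta$ grows from $0$ to $\infty$, the solution of \eqref{eq:hb-intro} moves from $a=1/3$ to $a=1/2$. At every point strictly in between, $\Ceo(W_a)=C(W_a)$ although $W_a$ factorizes on no capacity-achieving set.

Erasures-only decoding is a special case of \emph{mismatched} decoding, in which the decoder minimizes a prescribed additive metric. For a general metric, the value $\beta=0$ corresponds to the classical LM rate. By differentiating at $\beta=0$ we show that, with at least three outputs, a positive LM rate almost never equals the mismatch capacity.

\subsection{Prior work}

The earlier work that concerns us is of two kinds: results on erasures-only capacity, and results on the tightness of the LM rate. The monograph \cite{Monograph} surveys mismatched decoding in general.

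Forney \cite{Forney} gave a random-coding lower bound on $\Ceo$. Pinsker and Sheverdyaev \cite{PS} proved that $\Ceo=C$ when the bipartite graph of the channel has no cycles. Such channels factorize, so the criterion of \cite{CN} extends theirs. Further lower bounds and multi-letter formulas appear in \cite{CN,ACZ,Telatar}. The low-noise limit was studied by Ahlswede, Cai and Zhang \cite{ACZ}, and identified as the Sperner capacity by Bunte, Lapidoth and Samorodnitsky \cite{BLS}. We are not aware of an earlier proof or disproof of the factorization conjecture.

The LM rate is due to Csisz\'ar and K\"orner \cite{CK81} and Hui \cite{Hui}; see also \cite{MKLS}. Examples in which it is smaller than the mismatch capacity were given in \cite{CN} and by Lapidoth \cite{Lapidoth}, who brought multiuser codes to the problem. Superposition codes were analyzed by Somekh-Baruch \cite{SB15} and by Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG}. We use their ensemble, and our Theorem \ref{th:bound} is a fixed-slope form of their bound. What is new here is the use we make of it, in Theorems \ref{th:hb}--\ref{th:generic}.

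Balakirsky \cite{Balakirsky} claimed that the LM rate is tight for all binary-input channels. This was refuted in \cite{Counter} by a channel with three outputs, using superposition coding over pairs of channel uses and numerical evaluation. The claim has recently been reexamined in \cite{Scarlett26}. Corollary \ref{cor:binary} below covers the channel of \cite{Counter} by an analytic argument, and Theorem \ref{th:generic} shows that such failure is typical.

\subsection{Paper organization}

Section \ref{sec:notation} fixes the notation. Section \ref{sec:bound} defines the energy and derives an achievable rate from its partition function. Section \ref{sec:eo} treats erasures-only decoding and disproves the conjecture. Section \ref{sec:LM} applies the same bound to the LM rate. Section \ref{sec:conclusion} lists what remains open. Two proofs are deferred to the appendices.

\section{Notation}\label{sec:notation}

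All alphabets are finite, logarithms are natural, and $h$ is the binary entropy function. For an input distribution $P$, we write $P\times W$ for the joint law of input and output, and $PW$ for the output law. The symbols $H_T$, $I_T$ and $\E_T$ denote entropy, mutual information and expectation under a joint distribution $T$. The set of joint distributions with marginals $P$ and $Q$ is $\Gamma(P,Q)$.

The type class of $y^n$ is $\Tc(y^n)$. The conditional empirical entropy $\hat H(y^n|u^n)$ is $H_T(Y|U)$, where $T$ is the joint type of $(u^n,y^n)$, and $\hat H(y^n)$ is defined likewise. We use the standard counting estimates for types \cite[Ch.~2]{CKbook}.

A \emph{metric} is a function $d:\Xc\times\Yc\to\mathbb{R}$, extended by $d(x^n,y^n)=\sum_i d(x_i,y_i)$. The decoder selects the codeword that minimizes $d(\cdot,y^n)$, and ties count as errors. The mismatch capacity $C_d(W)$ is the supremum of the rates achievable with vanishing average error probability. For
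\begin{equation}\label{eq:deo}
d(x,y)=\mathbf{1}\{W(y|x)=0\}
\end{equation}
we have $C_d(W)=\Ceo(W)$.

Let $\bar d(P)=\E_{P\times W}\,d(X,Y)$. The LM rate of $P$, and its version at a fixed slope $\alpha\geq0$, are
\begin{align}
\ILM(P)&=\min\left\{I_T(X;Y):\;T\in\Gamma(P,PW),\;\E_T d\leq\bar d(P)\right\},\label{eq:LM}\\
\Lambda_\alpha(P)&=\min_{T\in\Gamma(P,PW)}\left\{I_T(X;Y)+\alpha\left[\E_T d-\bar d(P)\right]\right\}.\label{eq:Lambda}
\end{align}
Clearly $\Lambda_\alpha(P)\leq\ILM(P)\leq I(P,W)$. By \cite{CK81,Hui},
\begin{equation}\label{eq:LMach}
\CLM(W)\triangleq\max_P\ILM(P)\leq C_d(W).
\end{equation}

The maximum in \eqref{eq:LMach} is attained because $\ILM$ is upper semicontinuous. Indeed, let $P_j\to P$, let $T$ attain $\ILM(P)$, and put $t_j=\min_{x:P(x)>0}P_j(x)/P(x)$. Then $t_jT+(P_j-t_jP)\times W$ is feasible for $P_j$ and converges to $T$.

\section{A fixed-slope bound for mismatched decoding}\label{sec:bound}

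Fix $\alpha,\beta\geq0$. Given a codeword $x^n$ and a context sequence $u^n$, define the \emph{energy} of an output sequence by
\begin{equation}\label{eq:energy}
\Ec(y^n|u^n,x^n)=\alpha\,d(x^n,y^n)-\beta\,n\hat H(y^n|u^n).
\end{equation}
The entropy has the opposite sign to the one in \cite{JW}. Here low energy marks a dangerous competitor, and contexts that say little about $y^n$ are the ones that a random code contains. The Boltzmann distribution on $\Tc(y^n)$ has the partition function
\begin{equation}\label{eq:Z}
Z=\sum_{\tilde y^n\in\Tc(y^n)}\exp\{-\Ec(\tilde y^n|u^n,x^n)\}.
\end{equation}

Let $P_{UX}$ be a distribution on $\Uc\times\Xc$ with marginals $P_U>0$ and $P$. Let $P_u$ be the law of $X$ given $U=u$, and put $Q=PW$ and $\bar d=\bar d(P)$. The growth rate of $Z$ is controlled by
\begin{equation}\label{eq:F}
F_{\alpha,\beta}=\min_{T\in\Gamma(P_{UX},Q)}\left\{I_T(U,X;Y)+\beta I_T(U;Y)+\alpha\left[\E_T d-\bar d\,\right]\right\}.
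\end{equation}
We also need
\begin{equation}\label{eq:L}
L_\alpha=\sum_u P_U(u)\Lambda_\alpha(P_u)=\min_T\left\{I_T(X;Y|U)+\alpha\left[\E_T d-\bar d\,\right]\right\},
\end{equation}
where the last minimum is over all $T$ whose $(U,X)$ and $(U,Y)$ marginals agree with those of $P_{UX}\times W$.

\begin{theorem}\label{th:bound}
For every $P_{UX}$ and all $\alpha,\beta\geq0$,
\begin{equation}\label{eq:bound}
C_d(W)\geq\frac{F_{\alpha,\beta}+\beta L_\alpha}{1+\beta}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{th:bound} can be deduced from the superposition bounds of \cite{SB15,SMG}, and we do not claim it as new. We prove it directly from \eqref{eq:energy} and \eqref{eq:Z}, so that the paper is self-contained.
\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{th:bound}]
Write $F=F_{\alpha,\beta}$ and $L=L_\alpha$. If $F\leq L$, the right side of \eqref{eq:bound} is at most $L\leq\CLM(W)$, and \eqref{eq:LMach} applies. So assume that $F>L$ and that the right side is positive. We show that $R_0+R_1$ is achievable whenever $R_0,R_1\geq0$ satisfy
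\begin{equation}\label{eq:rates}
(1+\beta)R_0+R_1<F,\qquad\text{and}\qquad R_1<L\;\text{ or }\;R_1=0.
\end{equation}
This suffices. If $L>0$, take $R_0=(F-L)/(1+\beta)$ and let $R_1\uparrow L$. If $L\leq0$, take $R_1=0$ and let $R_0\uparrow F/(1+\beta)$.

Choose $n$-types $P^{(n)}_{UX}\to P_{UX}$. Draw $\lceil e^{nR_0}\rceil$ cloud centers independently and uniformly from the type class of $P^{(n)}_U$. For each center, draw $\lceil e^{nR_1}\rceil$ codewords independently and uniformly among the sequences that have joint type $P^{(n)}_{UX}$ with it.

Let $x^n$ be the transmitted codeword, $u^n$ its center, and $y^n$ the output. With probability tending to one, their joint type is within $o(1)$ of $P_{UX}\times W$. We condition on such a triple; all $o(1)$ terms below are uniform over it. Another codeword $\tilde x^n$ causes an error only if
\begin{equation}\label{eq:err}
d(\tilde x^n,y^n)\leq n\left[\bar d+o(1)\right].
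\end{equation}

\emph{Other clouds.} Each other center $\tilde u^n$ is independent of $y^n$. It has joint type $T$ with $y^n$ with probability at most $e^{-nI_T(U;Y)}$ times a polynomial in $n$. By the union bound, with probability tending to one all other centers satisfy
\[
\hat H(y^n|\tilde u^n)\geq\hat H(y^n)-R_0-n^{-1/2}.
\]
On this event, \eqref{eq:err} implies
\begin{equation}\label{eq:lowenergy}
\Ec(y^n|\tilde u^n,\tilde x^n)\leq n\left[\alpha\bar d-\beta H(Q)+\beta R_0+o(1)\right].
\end{equation}
The pair $(\tilde u^n,\tilde x^n)$ is uniform on its type class, and the energy is invariant under simultaneous permutations of the three sequences. Hence
\[
\E\exp\{-\Ec(y^n|\tilde u^n,\tilde x^n)\}=Z/|\Tc(y^n)|.
\]
At most $e^{nH_T(Y|U,X)}$ terms of \eqref{eq:Z} have a given joint type $T$, so
\begin{align*}
\frac1n\log Z&\leq\max_T\left[H_T(Y|U,X)+\beta H_T(Y|U)-\alpha\E_T d\right]+o(1)\\
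&\leq(1+\beta)H(Q)-\alpha\bar d-F+o(1).
\end{align*}
The second step holds because every limit point of the maximizing types lies in $\Gamma(P_{UX},Q)$. Since $|\Tc(y^n)|=e^{n[H(Q)+o(1)]}$, Markov's inequality bounds the probability of \eqref{eq:lowenergy} by $e^{n[\beta R_0-F+o(1)]}$. By \eqref{eq:rates}, the sum of this bound over all codewords tends to zero.

\emph{The same cloud.} If $R_1=0$ there is no competitor. Otherwise, a competitor has joint type $T$ with $(u^n,y^n)$ with probability at most $e^{-nI_T(X;Y|U)}$ times a polynomial. Every limit point of such types is feasible in \eqref{eq:L}. Thus
\[
\E e^{-\alpha d(\tilde x^n,y^n)}\leq e^{-n[L+\alpha\bar d-o(1)]},
\]
and \eqref{eq:err} has probability at most $e^{-n[L-o(1)]}$. As $R_1<L$, the union bound completes the proof.
\end{IEEEproof}

\section{Erasures-only coding via the heat-bath equation}\label{sec:eo}

Throughout this section $d$ is the metric \eqref{eq:deo}, and we let $\alpha\to\infty$. We first give an interpretation of \eqref{eq:hb-intro}. This interpretation is not part of the proofs.

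Replace the constraint on the type of the output by single-letter weights $B(y)$. The Boltzmann distribution becomes
\[
p_\beta(y^n)\propto\exp\{\beta n\hat H(y^n|u^n)\}\prod_{i=1}^n B(y_i)\mathbf{1}\{W(y_i|x_i)>0\}.
\]
Let $m_y$ be the number of indices $j\neq i$ with $(u_j,y_j)=(u_i,y)$. As in \cite{JW}, the heat-bath update at site $i$ depends on the other sites only through counts. For $y$ compatible with $x_i$,
\[
p_\beta(Y_i=y\,|\,y^{n\setminus i})\propto B(y)\exp\{-\beta[(m_y+1)\log(m_y+1)-m_y\log m_y]\}.
\]
For large counts this is asymptotically proportional to $B(y)m_y^{-\beta}$. If $y^n$ is a typical channel output, $m_y$ is asymptotically proportional to $W_U(y|u_i)$, where
\begin{equation}
W_U(y|u)\triangleq(P_uW)(y).
\end{equation}
So \eqref{eq:hb-intro} says that the update draws $Y_i$ from the channel law itself.

\begin{theorem}\label{th:hb}
Suppose that for some $P_{UX}$, some $\beta\geq0$ and some positive functions $A$ and $B$,
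\begin{equation}\label{eq:hb}
W(y|x)=A(x)B(y)W_U(y|u)^{-\beta}\quad\text{whenever }P_{UX}(u,x)W(y|x)>0.
\end{equation}
Then $\Ceo(W)\geq I(P,W)$.
\end{theorem}

\begin{IEEEproof}
Information quantities without a subscript refer to $P_{UX}\times W$. We have $\bar d=0$. Comparison with $T=P_{UX}\times W$ shows that the minimizers in \eqref{eq:F} and \eqref{eq:L} satisfy $\E_T d=O(1/\alpha)$. As $\alpha\to\infty$, each of their limit points therefore has $\E_T d=0$, and is supported on triples for which \eqref{eq:hb} holds.

Let $T$ be such a limit point for \eqref{eq:F}. By the nonnegativity of relative entropy,
\begin{align*}
I_T(U,X;Y)+\beta I_T(U;Y)&\geq\E_T\left[\log\frac{W(Y|X)}{Q(Y)}+\beta\log\frac{W_U(Y|U)}{Q(Y)}\right]\\
&=\E_T\left[\log A(X)+\log B(Y)-(1+\beta)\log Q(Y)\right].
\end{align*}
The last expression depends only on the marginals of $X$ and of $Y$. It therefore equals its value under $P_{UX}\times W$, which is $I(X;Y)+\beta I(U;Y)$.

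Now let $T$ be a limit point for \eqref{eq:L}. In the same way,
\begin{align*}
I_T(X;Y|U)&\geq\E_T\log\frac{W(Y|X)}{W_U(Y|U)}\\
&=\E_T\left[\log A(X)+\log B(Y)-(1+\beta)\log W_U(Y|U)\right]=I(X;Y|U),
\end{align*}
because here the $(U,Y)$ marginal is fixed as well. Letting $\alpha\to\infty$ in Theorem \ref{th:bound} gives
\[
\Ceo(W)\geq\frac{I(X;Y)+\beta I(U;Y)+\beta I(X;Y|U)}{1+\beta}=I(X;Y),
\]
since $U-X-Y$ is a Markov chain.
\end{IEEEproof}

For additive noise, \eqref{eq:hb} can be solved in closed form.

\begin{corollary}\label{cor:group}
Let $G$ be a finite abelian group, $K$ a subgroup, and $N$ a nonempty subset of $G$. Put $\kappa(z)=|N\cap(z+K)|$ and fix $\theta\in[0,1)$. Let $W$ add to its input a noise symbol $z\in N$, drawn with probability proportional to $\kappa(z)^{-\theta}$. Then $\Ceo(W)=C(W)$.
\end{corollary}

\begin{IEEEproof}
Let $X$ be uniform on $G$, which achieves capacity, and let $U$ be the coset $X+K$. Let $c$ be the normalizing constant of the noise law. Since $\kappa$ is constant on cosets, for $x\in u$ and $y-x\in N$ we have
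\[
W(y|x)=c\,\kappa(y-x)^{-\theta},\qquad W_U(y|u)=\frac{c}{|K|}\,\kappa(y-x)^{1-\theta}.
\]
Thus \eqref{eq:hb} holds with $\beta=\theta/(1-\theta)$ and with constant $A$ and $B$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{th:main}
The channel $W_a$ of \eqref{eq:Wa} has $C(W_a)=(1+a)\log2-h(a)$, and
\begin{equation}\label{eq:main}
\Ceo(W_a)=\begin{cases}C(W_a), & 1/3\leq a\leq1/2,\\ a\log2, & 1/2\leq a<1.\end{cases}
\end{equation}
Moreover, for $1/3<a<1/2$:
\begin{enumerate}
\item $W_a$ factorizes on no capacity-achieving set of inputs;
\item $\frac1k\CLM(W_a^k)<\Ceo(W_a)$ for every $k\geq1$, where $W_a^k$ is the $k$-fold product channel.
\end{enumerate}
In particular, the factorization conjecture is false.
\end{theorem}

The second item says that no finite product-space improvement of the LM rate reaches the erasures-only capacity of these channels. Note also that the equality $\Ceo=C$ ends exactly at $a=1/2$, the zero-temperature limit.

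\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
For every input distribution,
\begin{equation}\label{eq:IWa}
I(P,W_a)=H(PW_a)-h(a)-(1-a)\log2,
\end{equation}
which gives $C(W_a)$. Apply Corollary \ref{cor:group} with $G=\mathbb{Z}_4$, $K=\{0,2\}$ and $N=\{0,1,3\}$. Then $\kappa(0)=1$ and $\kappa(1)=\kappa(3)=2$, so the channel is $W_a$ with $a=1/(1+2^{1-\theta})$. This proves \eqref{eq:main} for $1/3\leq a<1/2$.

Restricted to $\{0,2\}$ or to $\{1,3\}$, the channel is an erasure channel of capacity $a\log2$, and it factorizes. Theorem \ref{th:hb} with $\beta=0$ gives $\Ceo(W_a)\geq a\log2$.

For the matching converse we use an auxiliary receiver, in the manner of \cite{KG,SB22}. Let $1/2\leq a<1$ and $r=2a-1$. At each channel use, generate a pair $(Y,Y')$ as follows.
\begin{itemize}
\item With probability $r$, let $Y=X$ and let $Y'$ be the unordered pair $\{X,X+\sigma\}$, where $\sigma$ is a uniform random sign.
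\item With probability $1-r$, draw $Y$ from $W_{1/2}(\cdot|X)$ and let $Y'=Y$.
\end{itemize}
The channel from $X$ to $Y$ is $W_a$. In both cases, any input that could have produced $Y'$ could also have produced $Y$ under $W_a$. So whenever the erasures-only decoder succeeds, the auxiliary output sequence also identifies the codeword. Hence $\Ceo(W_a)$ is at most the capacity of the channel from $X$ to $Y'$. The symbol $Y'$ reveals which case occurred, and the two cases have capacities $\log2$ and $\frac12\log2$. This capacity is therefore at most $r\log2+\frac12(1-r)\log2=a\log2$. Since $C(W_{1/2})=\frac12\log2$, the proof of \eqref{eq:main} is complete.

Now let $1/3<a<1/2$. If $W_a$ factorizes on a set containing both $x$ and $x+1$, then
\[
a^2=W_a(x|x)W_a(x+1|x+1)=W_a(x+1|x)W_a(x|x+1)=b^2,
\]
which is false. So any set on which $W_a$ factorizes lies in $\{0,2\}$ or in $\{1,3\}$. Its capacity is at most $a\log2$, and this is less than $C(W_a)$ because $h(a)<\log2$. This proves the first item.

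The eigenvalues of $W_a$ are $1,a,a$ and $2a-1$, so $W_a^k$ is invertible. A nonuniform input $P$ on $\Xc^k$ thus gives a nonuniform output, and as in \eqref{eq:IWa} we get $\ILM(P)\leq I(P,W_a^k)<kC(W_a)$. For the uniform input, $T=P\times W_{1/3}^k$ is feasible in \eqref{eq:LM}, so $\ILM(P)\leq k\log(4/3)$. This is less than $kC(W_a)$, because the noise of $W_a$ has entropy less than $\log3$. The maximum over $P$ is attained, and the second item follows.
\end{IEEEproof}

\begin{remark}
The mechanism can be seen from a count of exponents. The cloud center is the parity sequence of the codeword, with $R_0\approx\log2-h(a)$ and $R_1\approx a\log2$. About $e^{n[h(a')-h(a)]}$ wrong centers agree with the parity of $y^n$ in a fraction $a'$ of the positions. A codeword of such a cloud is compatible with $y^n$ with probability about $2^{-na'}$. The expected number of compatible codewords thus has exponent $\phi(a')-\phi(a)$, where $\phi(t)=h(t)-t\log2$ is decreasing on $[1/3,1]$. The exponent can be positive only for $a'<a$, and with high probability no wrong center has such an $a'$.
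\end{remark}

Table \ref{tab:path} evaluates the formulas along the cooling path, on which $\theta=\beta/(1+\beta)$.

\begin{table}[h]
\centering
\caption{The channels $W_a$ along the cooling path (rates in bits)}\label{tab:path}
\begin{tabular}{l|ccccc}
$\beta$ & $0$ & $1/2$ & $1$ & $2$ & $\infty$\\ \hline
$a$ & 0.333 & 0.386 & 0.414 & 0.442 & 0.500\\
$\Ceo=C$ & 0.415 & 0.424 & 0.436 & 0.452 & 0.500\\
largest capacity of a factorizing set & 0.415 & 0.386 & 0.414 & 0.442 & 0.500
\end{tabular}
\end{table}

\section{Application: The LM rate is almost never tight}\label{sec:LM}

We return to a general metric $d$. Let $P$ attain $\CLM(W)$, let $\Sc$ be its support, and put $Q=PW$. Outputs with $Q(y)=0$ are discarded. We assume that
\begin{equation}\label{eq:slater}
\CLM(W)>0,\qquad\text{and}\qquad\E_T d<\bar d(P)\;\text{ for some }T\in\Gamma(P,Q).
\end{equation}
The second condition is mild. It holds if two inputs $x,x'\in\Sc$ can both produce each of two outputs at which $d(x,\cdot)-d(x',\cdot)$ takes different values. In that case mass can be shifted among these four entries of $P\times W$, in either direction, without changing the marginals.

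The following standard fact identifies the minimizer in \eqref{eq:LM} as a Boltzmann distribution.

\begin{lemma}\label{lem:V}
Under \eqref{eq:slater} there are a slope $\alpha>0$, a function $g$, and a channel from $\Sc$ to $\Yc$ of the form
\begin{equation}\label{eq:V}
V(y|x)=\frac{e^{-\alpha d(x,y)+g(y)}}{\sum_{y'}e^{-\alpha d(x,y')+g(y')}},
\end{equation}
such that $P\times V$ is the unique minimizer in \eqref{eq:Lambda}, and
\begin{equation}\label{eq:Vprop}
PV=Q,\qquad\E_{P\times V}d=\bar d(P),\qquad I(P,V)=\Lambda_\alpha(P)=\CLM(W).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Problem \eqref{eq:LM} is convex, and \eqref{eq:slater} contains Slater's condition. So there is a multiplier $\alpha\geq0$ with $\Lambda_\alpha(P)=\ILM(P)$, and a minimizer in \eqref{eq:LM} is also one in \eqref{eq:Lambda}. Since $\Lambda_0(P)=0$, we have $\alpha>0$, and the distortion constraint holds with equality. On $\Gamma(P,Q)$ the mutual information equals $\sum T\log T$ plus a constant. This function is strictly convex, so the minimizer is unique. The minimizer is positive on $\Sc\times\Yc$, because the product of $P$ and $Q$ is positive there and $t\log t$ has slope $-\infty$ at zero. The Lagrange conditions now give \eqref{eq:V}.
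\end{IEEEproof}

For $x\in\Sc$ define
\begin{equation}\label{eq:vw}
\ell_x(y)=\log\frac{V(y|x)}{Q(y)},\qquad v_x=\sum_yV(y|x)\ell_x(y),\qquad w_x=\sum_yW(y|x)\ell_x(y).
\end{equation}

\begin{theorem}\label{th:test}
Assume \eqref{eq:slater}. If $C_d(W)=\CLM(W)$, then
\begin{equation}\label{eq:test}
v_x=w_x=\CLM(W)\qquad\text{for all }x\in\Sc.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

Thus the LM rate can be tight only if $P$ also achieves the Shannon capacity of the Boltzmann channel $V$. Nothing in the choice of $P$ arranges for this. With two inputs and three outputs the condition can be solved completely.

\begin{corollary}\label{cor:binary}
Let $\Xc=\{0,1\}$ and $|\Yc|=3$. Suppose that every output can be produced by some input, and that at least two can be produced by both. Suppose also that $\Delta(y)=d(1,y)-d(0,y)$ takes three distinct values, and that $C_d(W)>0$. Then $C_d(W)=\CLM(W)$ if and only if the metric is matched, in the sense that for some $\alpha>0$ and $c\in\mathbb{R}$,
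\begin{equation}\label{eq:matched}
W(y|0)=e^{\alpha\Delta(y)+c}\,W(y|1)\qquad\text{for all }y.
\end{equation}
\end{corollary}

\begin{IEEEproof}
Under \eqref{eq:matched}, $\log W+\alpha d$ is a function of $x$ plus a function of $y$. For any input distribution $P$, every $T$ that is feasible in \eqref{eq:LM} then has
\[
I_T(X;Y)\geq\E_T\log\frac{W(Y|X)}{(PW)(Y)}\geq I(P,W).
\]
Hence $\CLM(W)=C(W)=C_d(W)$.

Conversely, let $C_d(W)=\CLM(W)$. Then $\Sc=\{0,1\}$ and \eqref{eq:slater} holds. Since $PV=PW$, we may put
\[
z=P(1)\left[W(\cdot|1)-V(\cdot|1)\right]=-P(0)\left[W(\cdot|0)-V(\cdot|0)\right].
\]
The vector $z$ is orthogonal to the constant vector $\mathbf{1}$. It is orthogonal to $\Delta$ by \eqref{eq:Vprop}, and to $\ell_1$ by \eqref{eq:test}. By \eqref{eq:V}, for some $c'>0$,
\begin{equation}\label{eq:concave}
\ell_1(y)=-\log\left[P(1)+c'e^{\alpha\Delta(y)}\right].
\end{equation}
This is a strictly concave function of $\Delta(y)$, so $\mathbf{1}$, $\Delta$ and $\ell_1$ are linearly independent. Therefore $z=0$ and $W=V$, which gives \eqref{eq:matched}.
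\end{IEEEproof}

The channel of \cite{Counter} has rows $(0.97,0.03,0)$ and $(0.1,0.1,0.8)$, three distinct values of $\Delta$, and a positive LM rate. Its zero entry rules out \eqref{eq:matched}, so Corollary \ref{cor:binary} shows that its LM rate is not tight.

For larger alphabets we count dimensions.

\begin{definition}
A metric $d$ is \emph{generic} if
\begin{enumerate}
\item for distinct $x,x'$, the difference $d(x,\cdot)-d(x',\cdot)$ takes at least three values;
\item for distinct $x,x',x''$, the vectors $\mathbf{1}$, $d(x,\cdot)-d(x',\cdot)$ and $d(x,\cdot)-d(x'',\cdot)$ are linearly independent.
\end{enumerate}
\end{definition}

If $|\Yc|\geq3$, the generic metrics form an open set of full Lebesgue measure.

\begin{theorem}\label{th:generic}
Let $|\Xc|\geq2$ and $|\Yc|\geq3$, and let $d$ be generic. Then for Lebesgue-almost every channel $W$, either $C_d(W)=0$ or
\begin{equation}
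C_d(W)>\CLM(W).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The conclusion does not extend to two outputs, since the LM rate is tight for all channels with binary input and binary output \cite{CN}.

\section{conclusions and future work}\label{sec:conclusion}

Adding a conditional empirical entropy to the energy places the factorization condition at the infinite-temperature end of a family of conditions, each of which makes erasures-only decoding lossless. This disproves the factorization conjecture and gives the erasures-only capacity of a family of additive-noise channels. For general metrics with at least three outputs, a small amount of cooling almost always improves a positive LM rate.

We have not found a necessary and sufficient condition for $\Ceo=C$, and we do not claim that \eqref{eq:hb} is necessary. Several nested contexts, each with its own temperature, may well give further cases of equality. Even for $W_a$, the range $0<a<1/3$ is not settled here.

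Theorem \ref{th:generic} does not estimate the size of the gain, which may be small. Nor does it decide what happens on a prescribed null set of channels. For channels and metrics with a symmetry that acts transitively on the inputs, \eqref{eq:test} holds automatically when the uniform input is optimal, and a finer test is needed.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

\section*{APPENDIX A: Proof of Theorem \ref{th:test}}

Let $\alpha$ and $V$ be as in Lemma \ref{lem:V}, and write $\CLM$ for $\CLM(W)$. We first differentiate the bound of Theorem \ref{th:bound} at $\beta=0$.

\begin{lemma}\label{lem:split}
If $C_d(W)=\CLM$, then $\Lambda_\alpha(\pi)\leq I(\pi,V)$ for every distribution $\pi$ on $\Sc$.
\end{lemma}

\begin{IEEEproof}
Choose $t>0$ so small that $r(x)=P(x)-t\pi(x)$ is positive on $\Sc$. Let $\Uc=\Sc\cup\{*\}$. With probability $t$ let $U=*$ and draw $X$ from $\pi$. With probability $r(x)$ let $U=X=x$. Then $X$ has law $P$. Since $\Lambda_\alpha$ vanishes at point masses,
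\[
L_\alpha=t\Lambda_\alpha(\pi).
\]

Let $T_\beta$ be a minimizer in \eqref{eq:F}. We have $I_T(U,X;Y)=I_T(X;Y)+I_T(U;Y|X)$. So Lemma \ref{lem:V} shows that $F_{\alpha,0}=\CLM$, and that the only minimizer for $\beta=0$ is $T_0=P_{UX}\times V$. As $\beta\downarrow0$, every limit point of $T_\beta$ is a minimizer for $\beta=0$, and hence $T_\beta\to T_0$. Also $I_{T_0}(U;Y)=\CLM-tI(\pi,V)$ by the chain rule. Therefore
\[
F_{\alpha,\beta}\geq F_{\alpha,0}+\beta I_{T_\beta}(U;Y)=\CLM+\beta\left[\CLM-tI(\pi,V)+o(1)\right].
\]
Theorem \ref{th:bound} now gives
\begin{equation}
C_d(W)\geq\CLM+\frac{\beta}{1+\beta}\left[t\Lambda_\alpha(\pi)-tI(\pi,V)+o(1)\right].
\end{equation}
If $\Lambda_\alpha(\pi)>I(\pi,V)$, the right side exceeds $\CLM$ for small $\beta$.
\end{IEEEproof}

Next we expand both sides of the inequality of Lemma \ref{lem:split} around $\pi=P$. Let $\pi$ be a distribution on $\Sc$, and let $T\in\Gamma(\pi,\pi W)$. By the nonnegativity of relative entropy,
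\[
I_T(X;Y)\geq\E_T\log\frac{V(Y|X)}{(\pi W)(Y)}.
\]
By \eqref{eq:V}, $\log V+\alpha d$ is a function of $x$ plus a function of $y$. It thus has the same mean under $T$ and under $\pi\times W$. It follows that
\begin{equation}\label{eq:A1}
\Lambda_\alpha(\pi)\geq\sum_x\pi(x)w_x-D(\pi W\|Q).
\end{equation}
We also have the identity
\begin{equation}\label{eq:A2}
I(\pi,V)=\sum_x\pi(x)v_x-D(\pi V\|Q).
\end{equation}
The distributions $P\times V$ and $P\times W$ have the same marginals and the same mean of $d$. Hence
\begin{equation}\label{eq:A3}
\sum_xP(x)w_x=\sum_xP(x)v_x=\CLM.
\end{equation}
Finally, $D(\pi W\|Q)=O(\|\pi-P\|^2)$, since $Q=PW$ is positive.

By the optimality of $P$, we have $\Lambda_\alpha(\pi)\leq\ILM(\pi)\leq\CLM$. With \eqref{eq:A1} and \eqref{eq:A3} this gives
\[
\sum_x[\pi(x)-P(x)]\,w_x\leq O(\|\pi-P\|^2).
\]
Since $P$ is interior to the simplex on $\Sc$, the linear term must vanish in every direction. So $w_x$ is constant on $\Sc$. In the same way, Lemma \ref{lem:split} and \eqref{eq:A1}--\eqref{eq:A3} give
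\[
\sum_x[\pi(x)-P(x)]\,(w_x-v_x)\leq O(\|\pi-P\|^2),
\]
so $w_x-v_x$ is constant on $\Sc$. By \eqref{eq:A3} the two constants are $\CLM$ and $0$. This proves \eqref{eq:test}.

\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}

\section*{APPENDIX B: Proof of Theorem \ref{th:generic}}

Channels with a zero entry form a null set. Call $W$ \emph{exceptional} if all its entries are positive and $C_d(W)=\CLM(W)>0$. We must show that the exceptional channels form a null set.

Let $W$ be exceptional. A maximizer $P$ of the LM rate has a support $\Sc$ with at least two elements. Condition \eqref{eq:slater} holds, because $W$ is positive and $d$ is generic. There are finitely many possible supports, so we fix $\Sc$ and put $s=|\Sc|$ and $m=|\Yc|$. By Fubini's theorem, it suffices to show that the restrictions $W_\Sc$ of the corresponding exceptional channels lie in a null subset of the affine space of $s\times m$ matrices with unit row sums. This space has dimension $s(m-1)$.

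\emph{Parametrization.} Fix an output $y_0$. Let $\Omega$ be the set of triples $\omega=(\alpha,P,g)$, where $\alpha>0$, $P$ is a positive distribution on $\Sc$, and $g\in\mathbb{R}^{\Yc}$ satisfies $g(y_0)=0$. This is a connected open subset of an affine space of dimension $s+m-1$. For $\omega\in\Omega$, define $V_\omega$ by \eqref{eq:V}, put $Q=PV_\omega$, and define $\ell_x$ and $v_x$ by \eqref{eq:vw}. All these quantities are real-analytic in $\omega$.

For an $s\times m$ matrix $M$ with zero row sums, let
\begin{equation}
\Phi_\omega(M)=\Big(PM,\;\Big(\sum_yM(x,y)\ell_x(y)\Big)_{x\in\Sc}\Big).
\end{equation}
The vector $PM$ has zero sum. We therefore regard $\Phi_\omega$ as a linear map from a space of dimension $s(m-1)$ to one of dimension $(m-1)+s$.

By Lemma \ref{lem:V} and Theorem \ref{th:test}, each exceptional channel has a parameter $\omega$ such that
\begin{equation}\label{eq:B1}
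W_\Sc-V_\omega\in\ker\Phi_\omega,\qquad\text{and the $v_x$, $x\in\Sc$, are equal and positive.}
\end{equation}

\begin{lemma}\label{lem:onto}
If $v_x>0$ for all $x\in\Sc$, then $\Phi_\omega$ is onto.
\end{lemma}

\begin{IEEEproof}
No $\ell_x$ is constant, since otherwise $V_\omega(\cdot|x)=Q$ and $v_x=0$. Suppose that $\Phi_\omega$ is not onto. Then a nonzero linear functional vanishes on its image. That is, there are $f\in\mathbb{R}^{\Yc}$ and $c\in\mathbb{R}^{\Sc}$, with $f$ nonconstant or $c\neq0$, such that
\[
P(x)f+c_x\ell_x\;\text{ is a constant vector for every }x\in\Sc.
\]
If $f$ were constant, every $c_x$ would be zero. So $f$ is not constant, and then no $c_x$ is zero. Every $\ell_x$ thus lies in the span of $\mathbf{1}$ and $f$. By \eqref{eq:V}, so does every difference $d(x,\cdot)-d(x',\cdot)$ with $x,x'\in\Sc$.

If $s\geq3$, this contradicts the second condition of genericity. If $s=2$, label the inputs $0$ and $1$ and let $\Delta=d(1,\cdot)-d(0,\cdot)$. Since $\Delta$ is not constant, $\ell_1$ is an affine function of $\Delta$. This contradicts the strict concavity in \eqref{eq:concave}, because $\Delta$ takes at least three values.
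\end{IEEEproof}

\begin{lemma}\label{lem:null}
The set $\Omega_0$ of parameters at which all the $v_x$ are equal is a null subset of $\Omega$.
\end{lemma}

\begin{IEEEproof}
Take distinct $x,x'\in\Sc$. Fix $\alpha$ and $g$, and let $P$ tend to the point mass at $x$. Then $v_x\to0$, while $v_{x'}$ tends to $D(V_\omega(\cdot|x')\|V_\omega(\cdot|x))$. This limit is positive, because $d(x,\cdot)-d(x',\cdot)$ is not constant. So $v_x-v_{x'}$ is a real-analytic function on the connected set $\Omega$ that is not identically zero. Its zero set is null.
\end{IEEEproof}

Let $\Omega'$ be the open set on which $\Phi_\omega$ is onto. There the kernel has constant dimension
\[
k=s(m-1)-(s+m-1).
\]
We can cover $\Omega'$ by countably many open sets $O$, on each of which the kernel has a basis $M_1(\omega),\ldots,M_k(\omega)$ that depends smoothly on $\omega$. For each such set, consider the map
\begin{equation}
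O\times\mathbb{R}^k\ni(\omega,\tau)\longmapsto V_\omega+\sum_{j=1}^k\tau_jM_j(\omega).
\end{equation}
It is smooth, and its domain and target both have dimension $s(m-1)$. It therefore sends null sets to null sets. By Lemma \ref{lem:null}, the set $(O\cap\Omega_0)\times\mathbb{R}^k$ is null. By \eqref{eq:B1} and Lemma \ref{lem:onto}, the images of these countably many sets contain $W_\Sc$ for every exceptional channel with support $\Sc$. The theorem follows.

\end{document}
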